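\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{On the Worst-Case Performance\\ of Whittle's Index Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whittle's index policy is the standard heuristic for restless bandits. Weber and Weiss proved that it is asymptotically optimal for many identical arms when its mean-field dynamics has a globally attracting equilibrium. They also gave a counterexample without this property, but the loss in it was tiny, and they suggested that this is typical. One may therefore hope that the policy always earns a fixed fraction of the optimal average reward.

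We show that no such guarantee exists. There are indexable arms, with all transitions of positive probability, on which the policy earns an arbitrarily small fraction of the optimum in steady state. Three states suffice in discrete time, for every activation fraction, and four suffice in continuous time. With one state fewer the policy is always asymptotically optimal.
\end{abstract}

\section{Introduction}

In a restless bandit problem a controller activates $\alpha N$ out of $N$ Markovian arms at each time, and every arm evolves whether it is active or not. Exact optimization is intractable \cite{PT}. Whittle \cite{Wh} proposed to attach an index to each state and to activate the arms of largest index. He conjectured that, for identical indexable arms and the average reward criterion, this is optimal as $N\to\infty$.

Weber and Weiss \cite{WW} proved the conjecture in continuous time under the assumption that the mean-field equation has a globally attracting equilibrium. The assumption always holds for three states \cite{WW2}, and they found a four-state counterexample in which it fails. Their numerical evidence was that counterexamples are rare and that the loss in them is very small. Since the assumption is hard to check, this evidence is commonly used to justify the policy; see the discussion in \cite{Ghosh}.

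Much has since been learned about the assumption. Verloop \cite{Ver} extended the positive result to other priority policies. Gast, Gaujal and Yan \cite{GGY} obtained exponential convergence rates, and found numerically three-state arms in discrete time with attracting cycles of period two. Hong, Xie, Chen and Wang \cite{H24} observed that unstable equilibria are frequent among sparse random arms, and designed other policies that do not need a global attractor.

Unbounded losses are known in neighbouring settings. Guha, Munagala and Shi \cite{GMS} gave an example with two different machines and non-preemptive repairs. Ghosh, Nagaraj, Jain and Tambe \cite{Ghosh} gave one with identical indexable arms, discounted reward and an absorbing state; in their irreducible variant the loss is a transient effect. In simulations in \cite{H23}, a different priority policy earns almost nothing from a chosen initial state. To our knowledge, the worst case has remained undetermined in the setting of Whittle's conjecture itself: identical, indexable, irreducible arms, average reward, and $N\to\infty$.

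We determine it here, for every number of states and in both discrete and continuous time. The worst-case ratio of the index policy's reward to the optimal reward is always $1$ or $0$. It drops to $0$ at the first size at which the policy can fail at all. In discrete time the policy can even lose by an unbounded factor to activating arms at random.

In both examples the priority rule synchronizes the arms, much as priorities create alternating bursts in the queueing networks of Kumar and Seidman \cite{KS} and Rybko and Stolyar \cite{RS}. A synchronized population almost never uses the one state-action pair that pays. Its equilibrium is optimal, so we must also show that the finite system does not stay there. For this we compare the cost of the fluctuation that starts the oscillation with the cost of one that ends it.

Section~\ref{s:model} gives the model and the main results. Section~\ref{s:general} contains two general criteria, one for the steady-state reward and one for indexability. The examples are analysed in Sections~\ref{s:dt} and~\ref{s:ct}. Standard arguments are collected in the Appendix.

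Throughout, $\|\cdot\|$ is the $\ell_1$ norm, $a^+=\max(a,0)$, and $\Delta$ is the simplex of probability vectors on $\{1,\dots,k\}$. Open subsets of $\Delta$ are relatively open. In discrete time, $\int_0^\tau$ stands for $\sum_{t=0}^{\tau-1}$.

\section{Model description and main results}\label{s:model}

An \emph{arm} has states $1,\dots,k$, actions $0$ (passive) and $1$ (active), and rewards $r(i,a)\in[0,1]$. In discrete time it moves according to stochastic matrices $P^0,P^1$. In continuous time $P^0,P^1$ are generators and $r$ is a reward rate. We call the arm \emph{positive} if all its transition probabilities, or all its jump rates, are positive. Neighbourhoods of an arm refer to $(P^0,P^1)$, with $r$ fixed.

Fix a rational $\alpha\in(0,1)$, and let $N$ range over the integers for which $\alpha N$ is an integer. There are $N$ copies of the arm, which move independently given their actions. Exactly $\alpha N$ of them are active at each time. We write $R_N^*$ for the optimal long-run average reward per arm.

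Consider one positive arm that is charged $\nu$ per unit of active time. It is \emph{indexable} if there are numbers $\nu_i$ such that the optimal action in state $i$ is active for $\nu<\nu_i$ and passive for $\nu>\nu_i$. We only consider arms whose indices $\nu_i$ are distinct. The \emph{index policy} activates arms in decreasing order of the indices of their states. Its average reward per arm is denoted by $R_N^W$. Positivity makes the $N$-arm chain irreducible, so $R_N^W$ does not depend on the initial state.

\begin{theorem}\label{t:dt}
In discrete time, for every rational $\alpha\in(0,1)$ and every $\epsilon>0$, there is a nonempty open set of positive indexable three-state arms for which
\[
\limsup_{N\to\infty}R_N^W\le\epsilon,\qquad \liminf_{N\to\infty}R_N^*\ge1-\alpha-\epsilon .
\]
For these arms, activating a uniformly random set of $\alpha N$ arms at each step earns at least $(1-\alpha)/4$, for every $N$.
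\end{theorem}

The second result is in the model of Weber and Weiss.

\begin{theorem}\label{t:ct}
In continuous time, for every $\epsilon>0$ and every sufficiently small rational $\alpha>0$, there is a nonempty open set of positive indexable four-state arms, with positive indices, for which
\[
\limsup_{N\to\infty}R_N^W\le\epsilon\alpha,\qquad \liminf_{N\to\infty}R_N^*\ge\alpha/5 .
\]
\end{theorem}

Let $\varrho_k$ be the infimum of $\liminf_N R_N^W/R_N^*$ over all $\alpha$ and all positive indexable arms with at most $k$ states and rewards not identically zero.

\begin{cor}\label{c:main}
In discrete time, $\varrho_k=1$ for $k\le2$ and $\varrho_k=0$ for $k\ge3$. In continuous time, $\varrho_k=1$ for $k\le3$ and $\varrho_k=0$ for $k\ge4$.
\end{cor}

The zeros follow from the two theorems. Asymptotic optimality for three states in continuous time is the result of \cite{WW2}. The elementary two-state case in discrete time is proved in the Appendix.

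The failure is not caused by the obligation to activate exactly $\alpha N$ arms. When all indices are positive, the index policy uses the whole budget even if it is allowed to activate fewer. This is the case in Theorem~\ref{t:ct}. In Theorem~\ref{t:dt} the indices will exceed $-3$. Adding $3$ to every active reward makes them positive and adds $3\alpha$ to the reward of each policy considered. After rescaling the rewards, the ratio is still arbitrarily small when $\alpha$ is small.

These are worst-case statements about Whittle's ordering. They do not concern typical arms, or the best priority ordering for a given arm.

\section{Priority policies with many arms}\label{s:general}

In this section the arms are activated in the order $1,2,\dots,k$, and they need not be positive. Let $X(t)\in\Delta$ be their empirical distribution. In configuration $x$ the active fraction in state $i$ is
\[
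u_i(x)=\min\Bigl\{x_i,\Bigl(\alpha-\sum_{j<i}x_j\Bigr)^+\Bigr\}.
\]
The reward per arm is $\bar r(x)=\sum_i [u_ir(i,1)+(x_i-u_i)r(i,0)]$. Put
\[
F(x)=u(x)P^1+(x-u(x))P^0 .
\]
The mean-field trajectory $\Phi_t(x)$ solves $x(t+1)=F(x(t))$ in discrete time and $x'=F(x)$ in continuous time. Both $F$ and $\bar r$ are Lipschitz.

A \emph{tilt of size $\kappa$} multiplies each transition probability or jump rate by a prescribed factor in $[1-\kappa,1]$. In discrete time the rows are then renormalized. The next lemma is the usual law of large numbers.

\begin{lemma}\label{l:lln}
Fix a reference arm with trajectories $\Phi$, and fix $T,\theta>0$. There are $c>0$, $N_0$ and a neighbourhood of the reference arm such that, for all arms in it, all $N\ge N_0$ and all initial configurations $x$,
\[
\pr_x\Bigl(\sup_{t\le T}\|X(t)-\Phi_t(x)\|>\theta\Bigr)\le e^{-cN}.
\]
The same holds if a fixed tilt is applied to both arms during a fixed time interval.
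\end{lemma}

The following criterion bounds the steady-state reward without identifying the steady state. Comparing entrance and exit costs in this way goes back to Freidlin and Wentzell \cite{FW}; see also Bena\"im \cite{Ben} on the avoidance of unstable sets. We prove the form that we need.

\begin{prop}\label{p:trap}
Suppose that for a reference arm there are $\eta>0$, an open set $G\subset\Delta$ and a point $x^*$ with the following properties.
\begin{enumerate}
\item[(i)] For each $x\in\overline G$ there is $\tau>0$ with $\Phi_\tau(x)\in G$ and $\int_0^\tau\bar r(\Phi_t(x))\,dt<\eta\tau$.
\item[(ii)] Every trajectory enters $G$ or converges to $x^*$.
\item[(iii)] There are tilts of arbitrarily small size such that the trajectory which starts at $x^*$, and is tilted during the first unit of time only, enters $G$.
\end{enumerate}
Then for every positive arm in some neighbourhood of the reference arm, the stationary reward $R_N$ of the priority policy is at most $\eta$ for all large $N$.
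\end{prop}

\begin{proof}
\emph{Staying in $G$.} By (i), continuity and compactness, there are $T,\theta>0$ and times $\tau(x)\in(0,T]$, $x\in\overline G$, with the following property. Any path that stays within $\theta$ of $\Phi_t(x)$ on $[0,\tau(x)]$ ends in $G$ and satisfies $\int_0^{\tau(x)}(\bar r-\eta)\,dt\le-\theta$. Let $c$ be given by Lemma~\ref{l:lln}. Then $X$, started in $G$, follows such a path with probability at least $1-e^{-cN}$.

\emph{Reaching $G$.} Consider a tilt of size $\kappa$ that lasts one unit of time. In discrete time, any event has true probability at least $(1-\kappa)^N$ times its tilted probability. In continuous time the factor is $e^{-\kappa\Lambda N}$, where $\Lambda$ bounds the total jump rate of an arm. Indeed, the true process is the tilted one with extra jumps of total rate at most $\kappa\Lambda N$. Fix a tilt as in (iii) for which the factor is at least $e^{-cN/2}$.

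By (ii), (iii) and continuity, the trajectory from any $x$ can be brought into $G$ using this tilt at most once: if necessary, wait until it is close enough to $x^*$ and then tilt. The same schedule works near $x$. By compactness, finitely many schedules, of length at most $L$, serve all of $\Delta$ with a uniform margin. We apply Lemma~\ref{l:lln} to them, shrinking the neighbourhood but keeping the constant $c$ chosen above. For large $N$, the true process then visits $G$ by time $L$ with probability at least $\frac12e^{-cN/2}$, from every state. Hence the mean hitting time of $G$ is at most $2Le^{cN/2}$.

\emph{The stationary reward.} Let $\mathcal A$ be the generator of the finite irreducible chain $X$; in discrete time, this is its transition matrix minus the identity. Let $\varphi$ solve $\mathcal A\varphi=R_N-\bar r$. Choose $x$ to maximize $\varphi$ among the configurations in $G$, and let $S$ be the first time $t\ge\tau(x)$ with $X(t)\in G$. By Dynkin's formula,
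\[
\E_x\int_0^S(R_N-\bar r(X(t)))\,dt=\E_x\varphi(X(S))-\varphi(x)\le0 .
\]
Since $\bar r\le1$, the first two steps give
\[
(R_N-\eta)\E_xS\le\E_x\int_0^S(\bar r(X(t))-\eta)\,dt
\le-\theta(1-e^{-cN})+e^{-cN}\bigl(T+2Le^{cN/2}\bigr).
\]
The right side is negative for large $N$.
\end{proof}

We turn to indexability. For $0\le j\le k$, let policy $j$ activate a single arm exactly in the states $1,\dots,j$. Suppose that each of these policies has a single recurrent class. Let $B^j$ and $V^j$ solve Poisson's equation under policy $j$, for the indicator of activity and for the reward respectively. Define
\begin{equation}\label{e:marg}
w_i^j=1+[(P^1-P^0)B^j]_i,\qquad
c_i^j=r(i,1)-r(i,0)+[(P^1-P^0)V^j]_i .
\end{equation}
Thus $c_i^j-\nu w_i^j$ is the advantage of activating in state $i$, at charge $\nu$, when policy $j$ is used afterwards. The following lemma is a case of Ni\~no-Mora's criterion \cite{NM}.

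\begin{lemma}\label{l:index}
If all $w_i^j>0$, then $c_j^j/w_j^j=c_j^{j-1}/w_j^{j-1}$ for $1\le j\le k$. Call this number $\nu_j$. If also $\nu_1>\dots>\nu_k$ and the arm is positive, then it is indexable with indices $\nu_j$.
\end{lemma}

The quantities \eqref{e:marg} are continuous at any arm for which these policies have a single recurrent class. The inequalities in the lemma therefore persist under small perturbations.

\section{Three states in discrete time}\label{s:dt}

This section proves Theorem~\ref{t:dt}. Fix $0<q\le\min(\alpha,1-\alpha,\epsilon)/10$ and put $p=1-q$. The reference arm is
\[
P^1=\begin{bmatrix}0&p&q\\1&0&0\\0&0&1\end{bmatrix},\qquad
P^0=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix}.
\]
The rewards are $r(2,0)=1$, $r(3,1)=0$, and $r(i,a)=q$ otherwise.

A good policy lets most arms rest in state 2. The index policy instead drives almost all arms into state 1 at the same time. About $p\alpha N$ of them then reach state 2, but at that moment state 1 is empty and the budget is free. So they are all activated and return to state 1, together with the rest.

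Let $\gamma=1-\delta$, and define the positive arm $P_\delta^a=\gamma P^a+\frac\delta3\mathbf1\mathbf1^{\mathsf T}$.

\begin{lemma}\label{l:dtindex}
For small $\delta>0$, the arm $P_\delta$ satisfies the hypotheses of Lemma~\ref{l:index}, and $\nu_3>-3$.
\end{lemma}

\begin{proof}
Poisson's equations for $P_\delta$ are solved by the $\gamma$-discounted values of the reference arm. Also $P^1_\delta-P^0_\delta=\gamma(P^1-P^0)$. For policies $0$ and $3$ the function $B$ is constant, so $w_i=1$.

For policy 1 we have $B=(d,0,\gamma d)$ with $d=1/(1-q\gamma^2)\le2$. Hence
\[
w^1=\bigl((1-\gamma^2)d,\ \ 1+\gamma d,\ \ 1-\gamma(1-\gamma)d\bigr).
\]
For policy 2 we have $B=(e,1+\gamma e,\gamma e)$ with $e=(1+\gamma p)/(1-\gamma^2)$. Hence
\[
w^2=\Bigl(1+\gamma p,\ \ 1-\frac{\gamma^2q}{1+\gamma},\ \ \frac{1-\gamma^2p}{1+\gamma}\Bigr).
\]
All these entries are positive.

Subtracting $q$ from every reward does not change \eqref{e:marg}. After doing so, $V^0=(0,p/\delta,0)$ and $V^2=0$. Therefore $\nu_1=c_1^0=\gamma p^2/\delta>0$. As $\delta\to0$,
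\[
\nu_2=-\frac p{w_2^2}\to-\frac{2p}{1+p}\in(-1,0),\qquad
\nu_3=-\frac q{w_3^2}\to-2 .\qedhere
\]
\end{proof}

We now verify the hypotheses of Proposition~\ref{p:trap}. The mean-field map of the reference arm is
\begin{equation}\label{e:F}
F(x)=\bigl(u_2+x_3-u_3,\ \ x_2-u_2+pu_1,\ \ x_1-pu_1+u_3\bigr),
\end{equation}
where $u_1=\min(x_1,\alpha)$ and $u_3=(x_3-(1-\alpha))^+$. Put
\[
D(x)=x_2+2x_3,\qquad G=\{x:D(x)<3q\}.
\]

\begin{lemma}\label{l:dttrap}
Condition (i) holds with $\tau=2$ and $\eta=5q$.
\end{lemma}

\begin{proof}
Let $D(x)\le3q$. Then $x_1\ge\alpha$ and $x_3<\alpha$, so
\[
y=F(x)=(x_3,\ x_2+p\alpha,\ x_1-p\alpha).
\]
At $y$ the active fractions are $(x_3,\ \alpha-x_3-\ell,\ \ell)$, where $\ell=(q\alpha-x_2-x_3)^+$. Substitution in \eqref{e:F} gives
\[
D(F(y))=D(x)-q(\alpha-x_3)+3\ell .
\]
If $\ell=0$, this is less than $D(x)$. If $\ell>0$, it is at most $2(x_2+x_3)+3\ell\le3q\alpha$. In both cases $F(y)\in G$.

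The passive fraction in state 2 is $x_2$ at $x$, and $(x_2+x_3-q\alpha)^+$ at $y$. Both are at most $3q$. So $\bar r\le4q$ at both points.
\end{proof}

Let $a=\alpha/(1+p)$ and $x^*=(a,\ 1-a-qa,\ qa)$.

\begin{lemma}\label{l:dtglobal}
Conditions (ii) and (iii) hold.
\end{lemma}

\begin{proof}
Consider a trajectory that never enters $G$. It satisfies $x_1\le1-3q/2$ at all times. If $x_1>\alpha$, then $F_3(x)=x_1-p\alpha\le1-\alpha$. If $x_1\le\alpha$, then $F_3(x)\le q+(x_3-(1-\alpha))^+$. Thus $x_3$ decreases by at least $1-\alpha-q$ per step while it exceeds $1-\alpha$. Once $x_3\le1-\alpha$, this inequality persists, and $u_3=0$ from then on.

Put $\xi=x_1-a$, $\zeta=x_3-qa$ and $\phi=\min(\xi,\alpha-a)$. When $u_3=0$, the map \eqref{e:F} reads
\[
(\xi,\zeta)\longmapsto(\zeta-\phi,\ \xi-p\phi).
\]
Both $\phi$ and $\xi-p\phi$ have the sign of $\xi$. If $\sum_t|\phi_t|<\infty$, then $\xi_t\to0$, and hence $\zeta_t\to0$.

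Suppose that at some such time $\xi\zeta\le0$ and $(\xi,\zeta)\ne0$. Then $\xi\zeta\le0$ persists, and $|\xi|+|\zeta|$ increases by $q|\phi|$ at each step. Boundedness gives $\sum|\phi_t|<\infty$. So $(\xi,\zeta)\to0$, which is a contradiction. We have shown that
\begin{equation}\label{e:escape}
x\ne x^*,\quad x_3\le1-\alpha,\quad \xi\zeta\le0
\quad\Longrightarrow\quad\text{the trajectory from $x$ enters $G$.}
\end{equation}

A trajectory that avoids $G$ therefore either reaches the fixed point $x^*$, or eventually has $\xi\zeta>0$ at all times. In the second case the common sign of $\xi$ and $\zeta$ never changes, and $|\xi|+|\zeta|$ decreases by $(1+p)|\phi|$ at each step. Again $\sum|\phi_t|<\infty$, and the trajectory converges to $x^*$. This proves (ii).

For (iii), tilt the entry $P^1_{12}$, which replaces $q$ by a slightly larger number $q'$. One step from $x^*$ gives $\xi=0$ and $\zeta=(q'-q)a$. Now \eqref{e:escape} applies.
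\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dt}]
By Proposition~\ref{p:trap}, the order $1,2,3$ earns at most $5q\le\epsilon$ for large $N$, on all positive arms near the reference arm. For small $\delta$ these include a neighbourhood of $P_\delta$. By Lemmas~\ref{l:index} and~\ref{l:dtindex}, the arms close to $P_\delta$ are indexable, and this order is their index policy.

Under random activation each arm is a Markov chain with matrix $\alpha P^1+(1-\alpha)P^0$. For the reference arm this chain is irreducible, and the stationary probability of state 2 is
\[
\frac p{2+p+\alpha q/(1-\alpha)}\ge\frac{0.9}{3.1}>\frac14 .
\]
The reward thus exceeds $(1-\alpha)/4$. By continuity the same holds for nearby arms.

For the optimum we use the following result of \cite{H24}. For a positive arm, $R_N^*$ converges to the largest average reward of a single arm, over stationary randomized policies that are active a fraction $\alpha$ of the time. Consider the policy that is active in state 1, passive in state 3, and active with probability $\lambda$ in state 2. For the reference arm its chain is irreducible, and its active fraction is $(1+p)/(1+q+p/\lambda)$. This is strictly increasing in $\lambda$ and equals $\alpha$ at some $\lambda\in(0,1)$. At that value, the arm is passive in state 2 with probability $1-\alpha-qa>1-\alpha-\epsilon$. For nearby arms, a nearby value of $\lambda$ gives active fraction $\alpha$ and reward above $1-\alpha-\epsilon$.
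\end{proof}

\section{Four states in continuous time}\label{s:ct}

This section proves Theorem~\ref{t:ct}. Fix $K\ge20$ and $\alpha\le K^{-3}$, and put $\beta=\alpha/4$. The reference arm has the jump rates
\[
1\xrightarrow{\ 1\ }4,\qquad 4\xrightarrow{\ \beta\ }3,\qquad 3\xrightarrow{\ 1\ }2,\qquad
2\xrightarrow{\ K\ }\begin{cases}3&\text{if active,}\\1&\text{if passive.}\end{cases}
\]
Passive rewards are zero. The active rewards in states $1,2,3,4$ are
\[
1,\qquad \frac1K,\qquad \frac1{3K},\qquad \frac1{4K}.
\]

Left alone, the arms pass through state 1 in a steady stream, and the budget is large enough to activate all of them there. The index policy spends its spare budget on state 2. This holds arms back in states 2 and 3, until about $K\alpha N$ have accumulated and some slip through. These take the budget away from state 2, and the whole stock is released at once. Almost all of it crosses state 1 without being activated.

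When state 2 is always passive, the stationary probability of state 1 is
\[
\pi_1=(2+1/K+4/\alpha)^{-1}\in(\alpha/5,\alpha/4).
\]

\begin{lemma}\label{l:ctindex}
All positive arms near the reference arm are indexable, with $\nu_1>\nu_2>\nu_3>\nu_4>0$.
\end{lemma}

\begin{proof}
Each policy $j$ has a single recurrent class, so it suffices to check the inequalities of Lemma~\ref{l:index} for the reference arm. For $i\ne2$ the action does not affect the motion. Hence $w_i^j=1$ and $\nu_i=r(i,1)$.

In state 2 we have $w_2^j=1+K(B_3^j-B_1^j)$. This equals $1$ for $j=0,4$. For $j=2,3$, the active fraction $m$ is $1/(K+1)$ and $1$ respectively. Poisson's equation in states 1 and 4 gives $B_3-B_1=m/\beta-(1-m)>0$.

For $j=1$, Poisson's equation in states 2 and 3 gives $K(B_1-B_3)=\mu$, where $\mu=(K+1)\pi_1\le1/(2K)$. So $w_2^1=1-\mu>0$. Since $V^1=B^1$,
\[
\nu_2=\frac{1/K-\mu}{1-\mu}\in\Bigl[\frac1{2K},\frac1K\Bigr].\qedhere
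\]
\end{proof}

To study the mean-field equation we use the variables
\[
h=\frac{x_1}\alpha,\qquad z=\frac{Kx_2}\alpha,\qquad g=\frac{x_3}\alpha,\qquad
n=g+\frac zK,\qquad b=\frac{x_4}4=\frac14-\beta(n+h).
\]
The scaled flow from state 2 to state 1 is $f=(z-K(1-h)^+)^+$, and
\begin{equation}\label{e:ode}
h'=f-h,\qquad n'=b-f,\qquad z'=Kn-(K+1)z=K(g-z).
\end{equation}
Put $s=z-K(1-h)$, $y=h'$ and $\omega=z'$. There are three regimes:
\[
f=0\ \text{ if }s\le0,\qquad f=s\ \text{ if }s\ge0,\ h\le1,\qquad f=z\ \text{ if }h\ge1 .
\]
We call the second one the \emph{middle regime}. In all regimes,
\begin{equation}\label{e:omega}
\omega'=K(b-f)-(K+1)\omega,\qquad s'=\omega+Ky .
\end{equation}
The functions $f$, $y$ and $s'$ are Lipschitz in time, and formulas for their derivatives hold almost everywhere.

Let $\rho=K/(K+1)$ and $v=n-z/(2K+2)$, and define the open set
\[
H=\{v<3K,\ \ z<6K,\ \ h<6K,\ \ \omega<\rho b+\alpha\}.
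\]

\begin{lemma}\label{l:absorb}
Every trajectory enters $H$. A trajectory from $\overline H$ lies in $H$ at all positive times. On $\overline H$,
\begin{equation}\label{e:bounds}
n\le6K,\qquad \tfrac15\le b\le\tfrac14,\qquad \omega\le0.26,\qquad K(b-\omega)\ge\tfrac18 .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le z\le Kn$, we have $n/2\le v\le n$. From $f\ge z-K$ we get
\[
v'=b-f-\rho n/2+z/2\le K+1-\rho v/2 .
\]
The right side is negative and bounded away from zero for $v\ge3K$. Once $v\le3K$, we have $n\le6K$ and $z'\le6K^2-(K+1)z$. Also $h'\le z-h$. These inequalities give the assertions for $v$, $z$ and $h$.

Next, $b'=\beta(h-b)\ge-\alpha$. By \eqref{e:omega}, the function $\sigma=\rho b-\omega$ satisfies
\[
\sigma'=\rho b'+Kf-(K+1)\sigma\ge-\alpha-(K+1)\sigma .
\]
This gives the assertion for the last constraint, $\sigma>-\alpha$. Finally, on $\overline H$ we have $b\ge\frac14(1-12K\alpha)$ and $K(b-\omega)\ge\rho b-K\alpha$, which yield \eqref{e:bounds}.
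\end{proof}

Set
\[
G=H\cap\{s<0,\ n<3\}.
\]
The next two lemmas show that a trajectory in $\overline H$ which enters the middle regime from one side soon leaves it on the other.

\begin{lemma}\label{l:rise}
Suppose that a trajectory in $\overline H$ has $s=0$ and $s'\ge0$ at time $t_0$. Then $n(t_0)\ge K-1$, and $h$ reaches $1$ from below before time $t_0+1$.
\end{lemma}

\begin{proof}
At $t_0$ we have $s'=\omega-Kh\ge0$. So $0\le Kh\le\omega<1$, and $z=K-Kh\ge K-1$. Since $Kn=\omega+(K+1)z$, this gives $n\ge K-1$.

Differentiating $s'$ in \eqref{e:omega},
\[
s''=K(b-\omega)-s'+K(f'-f).
\]
If $s'(t_0)=0$, then $s''>0$ just after $t_0$, by \eqref{e:bounds} and $|f'|\le|s'|$. Thus in every case $s>0$ just after $t_0$.

In the middle regime, $\chi=s'-2s$ satisfies
\[
\chi'=(K-3)\chi+(K-6)s+K(b-\omega)\ge(K-3)\chi+\tfrac18,\qquad \chi(t_0)\ge0 .
\]
Hence $\chi$ and $s$ remain positive as long as $h<1$, and
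\[
s'(t_0+t)\ge\chi(t_0+t)\ge\frac{e^{(K-3)t}-1}{8(K-3)} .
\]
At $t=1$ this exceeds $7K^2$. But $s'\le\omega+Kz\le7K^2$ on $\overline H$. So $h$ reaches $1$ earlier.
\end{proof}

\begin{lemma}\label{l:fall}
A trajectory in $\overline H$ cannot have $h\ge1$ throughout an interval longer than $2\log(50K)$. If $h$ reaches $1$ from below at time $t_1$, then the trajectory enters $G$ during $(t_1,\ t_1+2\log(50K)+2]$.
\end{lemma}

\begin{proof}
While $h\ge1$, no arm in state 2 is active, so $g'=b-g$. The function $Y=3g+3z/(2K)+h$ then satisfies
\[
Y'=3b-\tfrac32g-\tfrac12z-h\le\tfrac14-\tfrac12Y,\qquad 1\le Y\le25K .
\]
This proves the first assertion.

Let $t_2=\inf\{t\ge t_1:h(t)<1\}$. Then $y(t_1)\ge0\ge y(t_2)$, that is, $z(t_1)\ge1\ge z(t_2)$. From $Kn=\omega+(K+1)z$ we get $n(t_2)\le2$. Since $n'\le1/4$, it remains to show that $s<0$ at some time in $(t_2,t_2+2]$. We use
\begin{equation}\label{e:y}
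y'=\omega-y\quad\text{if }h\ge1,\qquad\qquad y'=\omega+(K-1)y\quad\text{in the middle regime.}
\end{equation}

\emph{Step 1: either $\omega(t_2)\le0$ or $z(t_2)\le1/4$.}
Let $t_*$ be the last time in $[t_1,t_2]$ with $z\ge1$. If $t_*<t_2$, then clearly $\omega(t_*)\le0$. If $t_*=t_2$, then $y(t_2)=0$. In that case $\omega(t_2)>0$ would force $h>1$ just after $t_2$, by \eqref{e:y}, contrary to the definition of $t_2$. So $\omega(t_*)\le0$ in both cases.

Suppose that $\omega(t_2)>0$, and consider the last zero of $\omega$ in $[t_*,t_2)$. There $g=z$ and $0\le\omega'=K(b-z)$, so $g\le1/4$. The equation $g'=b-g$ preserves this bound. Hence $z(t_2)<g(t_2)\le1/4$.

\emph{Step 2: by time $t_2+1$ the trajectory is in the middle regime with $y\le-1/K$.}
This holds at $t_2$ unless $y(t_2)>-1/K$. In that case $z(t_2)>1/4$, so $\omega(t_2)\le0$ by Step 1. For $t\le1$, as long as $y$ has stayed above $-1/K$, we have $h\ge1-1/K$ and $f=h+y\ge1/2$. Then \eqref{e:omega} gives
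\[
\omega(t_2+t)\le-\frac\rho4\bigl(1-e^{-(K+1)t}\bigr).
\]
By \eqref{e:y}, $y$ is negative after $t_2$, the trajectory is in the middle regime, and $y'\le\omega$. If this lasted for a unit of time, we would get $y(t_2+1)\le-\rho^2/4<-1/K$. So $y$ reaches $-1/K$ earlier.

\emph{Step 3: one more unit of time suffices.}
In the middle regime, \eqref{e:y} and $\omega\le0.26$ give
\[
\Bigl(y+\frac1{2K}\Bigr)'\le(K-1)\Bigl(y+\frac1{2K}\Bigr).
\]
So $y\le-e^{(K-1)t}/(2K)$ at time $t$ after the instant found in Step 2. As $y=s-h\ge-1$ in this regime, the trajectory leaves it in less than a unit of time. Since $h$ is decreasing, it leaves to $\{s<0\}$.
\end{proof}

\begin{prop}\label{p:ct}
The reference arm satisfies the hypotheses of Proposition~\ref{p:trap} with
\[
\eta=\alpha\,\frac{3+\log(50K)}K .
\]
\end{prop}

\begin{proof}
\emph{Condition (i).} Start in $\overline G$. Since $n\le3$, Lemma~\ref{l:rise} shows that $s<0$ at small positive times. While $s<0$, we have $h'=-h$ and $n'=b\in[\frac15,\frac14]$. As $n\le6K$, the function $s$ returns to $0$ at a finite time $t_0$, with $s'(t_0)\ge0$. By Lemma~\ref{l:rise}, $n(t_0)\ge K-1$, so $t_0\ge4(K-4)\ge3K$. Moreover $\int_0^{t_0}h\,dt\le1$.

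By Lemmas~\ref{l:rise} and~\ref{l:fall}, the trajectory is in $G$ at a time $\tau\in(t_0,\ t_0+3+2\log(50K)]$. Since $\bar r\le\alpha(\min(h,1)+1/K)$,
\[
\frac1\tau\int_0^\tau\bar r\,dt\le\alpha\Bigl(\frac{4+2\log(50K)}{3K}+\frac1K\Bigr)<\eta .
\]

\emph{Condition (ii).} By Lemma~\ref{l:absorb} and the first part of Lemma~\ref{l:fall}, we may start in $H$ with $h<1$. If $s$ is ever negative, it returns to $0$ as above, and the trajectory enters $G$. It also enters $G$ if $h$ ever reaches $1$. Otherwise it stays in the middle regime forever.

In that regime \eqref{e:ode} is affine. In the coordinates $(h,n,z)$ its matrix is
\[
J=\begin{bmatrix}K-1&0&1\\-K-\beta&-\beta&-1\\0&K&-K-1\end{bmatrix},
\]
and
\[
\det(\lambda I-J)=(\lambda-K+1)\bigl[(\lambda+\beta)(\lambda+K+1)+K\bigr]+K(K+\beta).
\]
This cubic equals $K-\beta(K^2-K-1)>0$ at $\lambda=0$. It is at most $-K^2+3K+4<0$ at $\lambda=1$. So $J$ has one negative and two positive eigenvalues. Every solution of the affine equation that is bounded forward in time converges to its unique equilibrium $x^*$. This proves (ii).

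\emph{Condition (iii).} The equilibrium is given by
\[
z=K-(K-1)h,\qquad n=(1+1/K)z,\qquad h=\tfrac14-\beta(n+h).
\]
These equations have a solution with $h\in(0,1/4)$, and then $s=h>0$ and $\omega=0$. So $x^*$ lies in $H$ and in the interior of the middle regime.

Let $\psi=(\psi_h,\psi_n,\psi_z)$ be a left eigenvector of $J$ for a positive eigenvalue. If $\psi_n=0$, the second column of $J$ gives $\psi_z=0$, and the third then gives $\psi_h=0$. Hence $\psi_n\neq0$.

Tilt the rate from state 4 to state 3 by the factor $1-\kappa$, under both actions. This adds the term $-\kappa b$, which has constant sign, to the equation for $n'$. For small $\kappa$, the tilted trajectory from $x^*$ remains in $H$ and in the middle regime up to time 1. At that time its displacement from $x^*$ has nonzero $\psi$-component. The subsequent trajectory therefore cannot stay in the middle regime forever. By the proof of (ii), it enters $G$.
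\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ct}]
Choose $K\ge20$ with $(3+\log(50K))/K\le\epsilon$, and let $\alpha\le K^{-3}$. The bound on $R_N^W$ follows from Lemma~\ref{l:ctindex} and Propositions~\ref{p:trap} and~\ref{p:ct}.

For the optimum, use the priority order $1,3,4,2$. For the reference arm, $x_2'=x_3-Kx_2$, so $x_2<1-\alpha$ from time 1 on. After that no arm in state 2 is active, and the mean-field equation is the forward equation of the cycle $1\to4\to3\to2\to1$. Hence $x_1\to\pi_1$, uniformly in the initial condition.

The reward is at least $\min(x_1,\alpha)$. So for some $T$, its average over $[0,T]$ exceeds $\alpha/5$ by a fixed margin on every trajectory. Apply Lemma~\ref{l:lln} to the stationary $N$-arm process under this order. It gives $R_N^*\ge\alpha/5$ for large $N$ and all nearby positive arms.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:lln}]
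The maps $F$ of nearby arms, tilted or not, are uniformly Lipschitz and uniformly close to the corresponding map of the reference arm.

In discrete time, given $X(t)$, the vector $X(t+1)$ is an average of $N$ independent unit vectors, and its mean is $F(X(t))$. Hoeffding's inequality and induction on $t$ give the bound.

In continuous time, $X(t)-X(0)-\int_0^tF(X(t'))\,dt'$ is a martingale with jumps of size $O(1/N)$, occurring at total rate $O(N)$. By the exponential martingale inequality, it exceeds any fixed level on $[0,T]$ with probability exponentially small in $N$. Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:index}]
Put $A_i^j(\nu)=c_i^j-\nu w_i^j$. If $A_j^j(\nu)=0$, then $V^j-\nu B^j$ also solves Poisson's equation for policy $j-1$ at charge $\nu$. Hence $A^{j-1}(\nu)=A^j(\nu)$, which proves the first assertion.

Define $A(\nu)=A^j(\nu)$ for $\nu_{j+1}\le\nu\le\nu_j$, where $\nu_0=\infty$ and $\nu_{k+1}=-\infty$. Each $A_i$ is continuous and strictly decreasing, and it vanishes at $\nu_i$. So on the $j$th interval, $A_i\ge0$ for $i\le j$ and $A_i\le0$ for $i>j$. This is the optimality equation for policy $j$. For a positive arm, the optimal action in state $i$ is therefore determined by the sign of $A_i(\nu)$, which is the sign of $\nu_i-\nu$.
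\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main} for two states in discrete time]
As a function of $x_1$, the map $F_1$ is continuous, with slopes $P^1_{11}-P^1_{21}$ and $P^0_{11}-P^0_{21}$. For a positive arm it is thus a contraction, with a fixed point $x^*$. The one-step fluctuations are $O(N^{-1/2})$, so $\E\|X-x^*\|=O(N^{-1/2})$ in steady state. Hence $R_N^W\to\bar r(x^*)$.

Let $\Gamma(\nu)$ be the optimal average reward of one arm at charge $\nu$. Then $R_N^*\le\Gamma(\nu)+\nu\alpha$ for every $\nu$. Take $\nu=\nu_1$ if $x_1^*\ge\alpha$, and $\nu=\nu_2$ otherwise. The state-action frequencies at $x^*$ are stationary and use only actions that are optimal at this charge. Therefore $\bar r(x^*)=\Gamma(\nu)+\nu\alpha\ge R_N^*$. This limit is positive, because random activation earns a positive amount that does not depend on $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} M.~Bena\"im, \emph{Recursive algorithms, urn processes and chaining number of chain recurrent sets}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 53--87.

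\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, \emph{Random perturbations of dynamical systems}, Springer, 1984.

\bibitem{GGY} N.~Gast, B.~Gaujal and C.~Yan, \emph{Exponential asymptotic optimality of Whittle index policy}, Queueing Systems (2023); arXiv:2012.09064.

\bibitem{Ghosh} A.~Ghosh, D.~Nagaraj, M.~Jain and M.~Tambe, \emph{Indexability is not enough for Whittle: improved, near-optimal algorithms for restless bandits}, Proc. AAMAS 2023; arXiv:2211.00112.

\bibitem{GMS} S.~Guha, K.~Munagala and P.~Shi, \emph{Approximation algorithms for restless bandit problems}, J. ACM \textbf{58} (2010); arXiv:0711.3861.

\bibitem{H23} Y.~Hong, Q.~Xie, Y.~Chen and W.~Wang, \emph{Restless bandits with average reward: breaking the uniform global attractor assumption}, NeurIPS 2023; arXiv:2306.00196.

\bibitem{H24} Y.~Hong, Q.~Xie, Y.~Chen and W.~Wang, \emph{Unichain and aperiodicity are sufficient for asymptotic optimality of average-reward restless bandits}, Math. Oper. Res.; arXiv:2402.05689.

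\bibitem{KS} P.~R. Kumar and T.~I. Seidman, \emph{Dynamic instabilities and stabilization methods in distributed real-time scheduling of manufacturing systems}, IEEE Trans. Automat. Control \textbf{35} (1990), 289--298.

\bibitem{NM} J.~Ni\~no-Mora, \emph{Restless bandits, partial conservation laws and indexability}, Adv. Appl. Probab. \textbf{33} (2001), 76--98.

\bibitem{PT} C.~H. Papadimitriou and J.~N. Tsitsiklis, \emph{The complexity of optimal queuing network control}, Math. Oper. Res. \textbf{24} (1999), 293--305.

\bibitem{RS} A.~Rybko and A.~Stolyar, \emph{On the ergodicity of stochastic processes describing open queueing networks}, Problemy Peredachi Informatsii \textbf{28} (1992), 3--26.

\bibitem{Ver} I.~M. Verloop, \emph{Asymptotically optimal priority policies for indexable and nonindexable restless bandits}, Ann. Appl. Probab. \textbf{26} (2016), 1947--1995.

\bibitem{WW} R.~R. Weber and G.~Weiss, \emph{On an index policy for restless bandits}, J. Appl. Probab. \textbf{27} (1990), 637--648.

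\bibitem{WW2} R.~R. Weber and G.~Weiss, \emph{Addendum to `On an index policy for restless bandits'}, Adv. Appl. Probab. \textbf{23} (1991), 429--430.

\bibitem{Wh} P.~Whittle, \emph{Restless bandits: activity allocation in a changing world}, J. Appl. Probab. \textbf{25A} (1988), 287--298.

\end{thebibliography}
\end{document}
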